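\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}

\begin{document}

\title{\bf Combinatorial curvature flows with surgery for discrete conformal structures on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
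Xu proved that the extended combinatorial Ricci flow for Glickenstein's discrete conformal structures converges if the target curvature is realized on the given triangulation. He conjectured that the combinatorial Ricci and Calabi flows with surgery always converge. We determine the longtime behavior of both flows with surgery in the Euclidean and hyperbolic background geometry. We assume Xu's structure conditions and exclude one borderline case, in which a flip would create a degenerate triangle. Disjoint, tangent and overlapping circles, as well as points, may occur on the same surface. Both flows exist for all time and no triangle degenerates. They converge if and only if the target curvature lies in an explicit polytope, and then they converge exponentially fast after finitely many surgeries. This gives a sharp form of Xu's conjecture, which is false as stated. It also gives a discrete uniformization theorem containing those of Thurston, Gu-Luo-Sun-Wu and Bobenko-Lutz in these two geometries.
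\end{abstract}

\maketitle

\section{Introduction}

A discrete conformal structure describes the edge lengths of a polyhedral surface by one parameter at each vertex. The structures of Glickenstein \cite{G} and Glickenstein-Thomas \cite{GT} form a single family containing Thurston's circle packings, inversive distance circle packings and vertex scalings. The combinatorial Ricci flow for this family was introduced in \cite{ZGZLYG}. Xu \cite[Theorem 1.6]{X2} continued this flow through degenerate triangles and proved that it converges, provided that a metric with the target curvature exists on the given triangulation. Under the same hypothesis, he proved that the combinatorial Calabi flow converges for initial values near that metric \cite[Theorem 1.10]{X2}. He conjectured that, if edges are flipped so as to keep the triangulation weighted Delaunay, both flows converge for every initial metric \cite[Conjecture 1]{X2}.

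Sharp results are known at two opposite ends of the family. If all adjacent circles meet, no surgery occurs, and the attainable curvatures form a polytope. This goes back to Thurston \cite{T}. See Chow-Luo \cite{CL}, Ge \cite{Ge} and Ge-Hua \cite{GH} for the flows, and Ge-Hua-Zhou \cite{GHZ} for obtuse angles. If all circles are disjoint or are points, every curvature allowed by the Gauss-Bonnet formula is attained after surgery. This is due to Gu-Luo-Sun-Wu \cite{GLSW} and Gu-Guo-Luo-Sun-Wu \cite{GGLSW} for points, and to Bobenko-Lutz \cite{BL1,BL2} for disjoint circles. See also Zhu \cite{Z}, and \cite{ZX,XZ1,XZ2} for the flows. To our knowledge, Xu's conditional theorems are the best convergence results between these two ends. Here we give a necessary and sufficient condition that covers the intermediate cases as well as both ends.

Let $(M,\T)$ be a connected closed triangulated surface with vertices $V$, edges $E$ and faces $F$. Loops and multiple edges are allowed. Fix weights $\ep:V\to\{0,1\}$ and $\eta:E\to\R$. A function $f:V\to\R$ defines edge lengths by
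\begin{equation}\label{length}
\begin{aligned}
l_{ij}^2&=\ep_ie^{2f_i}+\ep_je^{2f_j}+2\eta_{ij}e^{f_i+f_j},\\
\cosh l_{ij}&=\sqrt{(1+\ep_ie^{2f_i})(1+\ep_je^{2f_j})}+\eta_{ij}e^{f_i+f_j}
\end{aligned}
\end{equation}
in the Euclidean and the hyperbolic background geometry respectively. Put $u_i=f_i$, except in the hyperbolic case with $\ep_i=1$, where $u_i<0$ is defined by $\sinh(-u_i)=e^{-f_i}$. The discrete conformal factor $u$ ranges over an open convex set $U\subseteq\R^V$. If all triangles are nondegenerate, the curvature $K_i$ is $2\pi$ minus the sum of the angles at $i$. The structure conditions of \cite{X1,X2} are
\begin{gather}
\ep_i\ep_j+\eta_{ij}>0\quad\text{on every edge},\label{S1}\\
\gamma_i^{jk}:=\ep_i\eta_{jk}+\eta_{ij}\eta_{ik}\ge0\quad\text{at every corner of every face}.\label{S2}
\end{gather}
Fix a target curvature $\Kb:V\to(-\infty,2\pi)$, with $\sum_i\Kb_i=2\pi\chi(M)$ in the Euclidean case. With $\Lambda=\partial K/\partial u$, the combinatorial Ricci flow ($r=0$) and Calabi flow ($r=1$) are
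\begin{equation}\label{flow}
\frac{du}{dt}=-\Lambda^r(K-\Kb).
\end{equation}

\begin{definition}
An edge $ij$ of $\T$ is \emph{rigid} if $\ep_i=\ep_j=1$ and $\eta_{ij}\le1$. Its intersection angle is then $\Phi_{ij}=\arccos\eta_{ij}\in[0,\pi)$. The other edges of $\T$ are \emph{free}. A \emph{region} is a class of faces under the equivalence relation generated by sharing a free edge. For a region $P$, let $|P|$ be its number of faces and $V_P$ its set of vertices. Let $\partial P$ be the collection of rigid sides of its faces, so that an edge with $P$ on both sides is counted twice.
\end{definition}

We exclude one borderline case of \eqref{S2}. For each free edge $ij$ with adjacent faces $ijk$ and $ijl$, and for both of its ends, we require
\begin{equation}\label{S3}
\gamma_i^{jk}+\gamma_i^{jl}>0.
\end{equation}
This holds if $\eta>0$, or if \eqref{S2} is strict. If $\eta\ge0$, it follows from the Delaunay condition on the initial metric. Where it fails, flipping $ij$ would create a degenerate triangle. See Remark \ref{border}.

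For an edge $e=ij$ with adjacent faces $ijk$ and $ijl$, put
$$w_e=\frac{\partial\theta_i^{jk}}{\partial u_j}+\frac{\partial\theta_i^{jl}}{\partial u_j},$$
where each angle is regarded as a function of the three variables of its triangle. In the Euclidean case, $l_ew_e$ is the sum of the signed distances from the two geometric centers to $e$ \cite{G}. See \cite{GT} for the hyperbolic counterpart.

\begin{definition}\label{surgery}
A nondegenerate metric is \emph{weighted Delaunay} if $w_e\ge0$ for all edges $e$. A \emph{Delaunay flip} replaces an edge with $w_e=0$, other than a rigid edge of $\T$, by the other diagonal of its quadrilateral. It keeps $u$ and the metric, and the new edge receives the weight that reproduces its length in \eqref{length}.

A solution of \eqref{flow} \emph{with surgery} is a continuous path $u(t)$ with a locally finite subdivision of its time interval. On each subinterval, $u$ solves \eqref{flow} on a fixed weighted triangulation and the metric is nondegenerate and weighted Delaunay. At each division point, finitely many Delaunay flips are made.

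Two weighted Delaunay metrics are \emph{discrete conformal} if they are joined by finitely many Delaunay flips and continuous changes of $u$ through weighted Delaunay metrics.
\end{definition}

We will see that rigid edges never violate the Delaunay condition, so this is the surgery proposed in \cite{X2}. For $I\subseteq V$, put
\begin{equation}\label{nu}
\nu(I)=\sum_{P:\,V_P\cap I\ne\emptyset}\Big(\pi|P|-\sum_{e\in\partial P,\ e\cap I=\emptyset}\Phi_e\Big).
\end{equation}
In the hyperbolic case, let $\Kc$ be the set of $K\in(-\infty,2\pi)^V$ satisfying
\begin{equation}\label{poly}
\sum_{i\in I}K_i>2\pi|I|-\nu(I)
\end{equation}
for all nonempty $I\subseteq V$. In the Euclidean case, the inequality for $I=V$ is replaced by the equation $\sum_iK_i=2\pi\chi(M)$. Note that $2\pi|V|-\nu(V)=2\pi\chi(M)$.

\begin{theorem}\label{main}
Assume \eqref{S1}, \eqref{S2} and \eqref{S3}, and let $u_0\in U$ define a weighted Delaunay metric on $(M,\T,\ep,\eta)$. The following statements hold in both background geometries.
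\begin{description}
\item[(a)] The combinatorial Ricci flow and Calabi flow with surgery starting at $u_0$ exist for all time, and for each flow the path $u(t)$ is unique.
\item[(b)] Each flow converges in $U$ if and only if $\Kb\in\Kc$. In that case the convergence is exponentially fast, the limit has curvature $\Kb$, and finitely many surgeries suffice.
\item[(c)] For every $\Kb$, the curvature along the Ricci flow converges to the point of the closure of $\Kc$ nearest to $\Kb$.
\end{description}
\end{theorem}

\begin{theorem}\label{unif}
Under the hypotheses of Theorem \ref{main}, the curvatures of the metrics discrete conformal to the initial one form exactly the set $\Kc$. Each of them determines the metric, up to scaling in the Euclidean case.
\end{theorem}

Xu's conjecture concerns the constant target, that is, $\Kb\equiv2\pi\chi(M)/|V|$ in the Euclidean case, and $\Kb\equiv0$ with $\chi(M)<0$ in the hyperbolic case.

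\begin{corollary}\label{cor}
Keep the hypotheses of Theorem \ref{main}.
\begin{description}
\item[(a)] If some nondegenerate factor on $\T$ has curvature $\Kb$, then $\Kb\in\Kc$. Hence both flows with surgery converge for every initial value.
\item[(b)] If $\chi(M)\le0$ and the rigid edges form a forest, both flows with surgery converge for the constant target.
\item[(c)] On every closed surface (with $\chi(M)<0$ in the hyperbolic case), there are weights with both free and rigid edges for which neither flow converges for the constant target.
\end{description}
\end{corollary}

\begin{remark}
If all edges are rigid, every region is a single face and \eqref{poly} is Thurston's condition. A failure of the conjecture in this case can already be read from \cite{CL}. If no edge is rigid, then $\nu(I)=\pi|F|$ for all nonempty $I$, and only the Gauss-Bonnet condition remains. So Theorem \ref{unif} contains the Euclidean and hyperbolic existence theorems quoted above. Finiteness of the number of surgeries was proved by Wu \cite{W} for the Yamabe flow of vertex scalings, and was left open for the Calabi flow of disjoint circles in \cite{XZ1}. Limits of nonconvergent Ricci flows for Thurston's circle packings were studied by Takatsu \cite{Ta}.
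\end{remark}

\begin{remark}
By Corollary \ref{cor}(a), the condition $\Kb\in\Kc$ is implied by the existence hypothesis of \cite{X2}. It is strictly weaker: for $\ep\equiv0$, a vertex of degree three has $K_i>-\pi$ on $\T$, and $\Kc$ imposes no such bound. The limit may live on a triangulation other than $\T$. An arbitrary $u_0\in U$, even a degenerate one, can also be used after finitely many preliminary flips, which keep $u_0$ but change the metric (Lemma \ref{exist}).
\end{remark}

The proof follows the pattern of the convex hull construction of Epstein-Penner \cite{EP}, Weeks' flip algorithm \cite{We} and Akiyoshi's finiteness theorem \cite{A}. Lutz \cite{L} extended these to decorated hyperbolic surfaces, and projective versions appear in \cite{CoL,TW}. When circles overlap, the hyperbolic surface used in \cite{BL1,BL2} breaks into pieces with corners, and \eqref{S2} is not available after flips. We therefore work directly with vectors in Minkowski space and prove everything that we need there.

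The paper is organized as follows. Section \ref{s2} collects formulas for one triangle. Section \ref{s3} attaches a weighted Delaunay metric to every $u\in U$. Section \ref{s4} determines the image of the curvature map and proves Theorem \ref{unif}. Section \ref{s5} proves Theorem \ref{main} and Corollary \ref{cor}. Section \ref{s6} lists open problems.

\section{Discrete conformal structures on a triangle}\label{s2}

Put $\delta=0$, $\sn l=l$, $\cs l=1$ in the Euclidean case, and $\delta=1$, $\sn l=\sinh l$, $\cs l=\cosh l$ in the hyperbolic case. Set
$$\sigma_i=e^{-f_i},\qquad\kappa_i=\sqrt{\sigma_i^2+\delta\ep_i}.$$
Then $d\kappa_i/du_i=-\sigma_i$, and $u\mapsto\kappa$ is an analytic diffeomorphism from $U$ onto $\{\kappa:\kappa_i>\delta\ep_i\text{ for all }i\}$.

For a triangle $ijk$, let $G$ be the symmetric matrix with $G_{ii}=\ep_i$ and $G_{ij}=-\eta_{ij}$. Write $\gamma_i=\gamma_i^{jk}$ and
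\begin{gather*}
D=-\det G,\qquad A_{ij}=\eta_{ij}^2-\ep_i\ep_j,\qquad h_k=-A_{ij}\kappa_k+\gamma_i\kappa_j+\gamma_j\kappa_i,\\
W=\kappa_ih_i+\kappa_jh_j+\kappa_kh_k+\delta D,\\
L_{ij}^2=\ep_j\kappa_i^2+\ep_i\kappa_j^2+2\eta_{ij}\kappa_i\kappa_j+\delta A_{ij},\\
B_i=-\eta_{jk}\kappa_i^2+\eta_{ik}\kappa_i\kappa_j+\eta_{ij}\kappa_i\kappa_k+\ep_i\kappa_j\kappa_k+\delta\gamma_i.
\end{gather*}
Thus $h=\adj(G)\kappa$. Under \eqref{S1}, an edge is free exactly when $A_{ij}>0$, and then $\eta_{ij}>0$. The next lemma is a form of the variation formulas of \cite{G,GT,X1}. We include the computation because we need it without \eqref{S2}.

\begin{lemma}\label{tri}
Assume \eqref{S1}. Then $\sn l_{ij}=L_{ij}/(\sigma_i\sigma_j)>0$, and the triangle is nondegenerate if and only if $W>0$. In that case
\begin{gather}
\cos\theta_i=\frac{B_i}{L_{ij}L_{ik}},\qquad\frac{\partial\theta_i}{\partial u_j}=\frac{\sigma_i\sigma_jh_k}{L_{ij}^2\sqrt W},\label{cos}\\
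\frac{\partial\theta_i}{\partial u_i}=-\cs l_{ij}\frac{\partial\theta_i}{\partial u_j}-\cs l_{ik}\frac{\partial\theta_i}{\partial u_k}.\label{diag}
\end{gather}
\end{lemma}

\begin{proof}
Positivity of the lengths follows from \eqref{S1}. Let $\delta=1$ and $H=\kappa\kappa^T-G$, so that $H_{ii}=\sigma_i^2$ and $\cosh l_{ij}=H_{ij}/(\sigma_i\sigma_j)$. The matrix $H^*=\adj H$ satisfies $H^*_{kk}=-L_{ij}^2$, $H^*_{jk}=B_i$ and $H^*\kappa=h$, and $\det H=W$. The identity $\adj H^*=WH$ gives
$$L_{ij}^2L_{ik}^2-B_i^2=\sigma_i^2W,\qquad L_{ik}^2h_k+B_ih_j=W\frac{\partial B_i}{\partial\kappa_j}.$$
The parts of top degree in $\kappa$ are the same identities for $\delta=0$.

In both geometries, the cosine law gives the formula for $\cos\theta_i$. The first identity then gives the nondegeneracy criterion and $\cot\theta_i=B_i/(\sigma_i\sqrt W)$. Differentiating, with $\partial W/\partial\kappa_j=2h_j$ and the second identity, gives $\partial\theta_i/\partial u_j$.

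For $\delta=0$, \eqref{diag} is scale invariance. For $\delta=1$, it says that $X=\sum_aH_{ia}\,\partial/\partial\kappa_a$ annihilates $\theta_i$. This holds because $X\sigma_i=\kappa_i\sigma_i$, $XW=2\kappa_iW$ and $XB_i=2\kappa_iB_i$.
\end{proof}

\begin{lemma}\label{faces}
Assume \eqref{S1} and \eqref{S2}.
\begin{description}
\item[(a)] If $ij$ is free, then $D>0$ and $G$ has signature $(2,1)$. If $ik$ is also free, then $\gamma_i\ge\sqrt{A_{ij}A_{ik}}$.
\item[(b)] If all three edges are rigid, then for every $u$ we have $W>0$ and $h_i,h_j,h_k\ge0$, and at most one of $h_i,h_j,h_k$ vanishes.
\end{description}
\end{lemma}

\begin{proof}
(a) From $\adj(\adj G)=-DG$ we get
$$\gamma_i^2-A_{ij}A_{ik}=\ep_iD,\qquad\gamma_i\gamma_j+A_{ij}\gamma_k=\eta_{ij}D.$$
So $D\ge0$. If $D=0$, we may assume $\gamma_i=0$. Then $A_{ik}=0$, so $\ep_i=\ep_k=\eta_{ik}=1$. But then $\gamma_i=\eta_{jk}+\eta_{ij}>-\ep_j+\ep_j=0$, a contradiction. The principal minor of $ij$ is $-A_{ij}<0$, which gives the signature. The last claim follows from the first identity.

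(b) All coefficients of $h_i,h_j,h_k$ are nonnegative. If $h_j=h_k=0$, then $\eta_{ij}=\eta_{ik}=1$ and $0=\gamma_i=1+\eta_{jk}$, contrary to \eqref{S1}. Hence $W>0$ for $\delta=0$. For $\delta=1$, $W$ is nondecreasing in each $\kappa_a\ge1$, and its value at $\kappa=(1,1,1)$ is $2(1+\eta_{ij})(1+\eta_{ik})(1+\eta_{jk})>0$.
\end{proof}

\section{Weighted Delaunay triangulations}\label{s3}

From now on we assume \eqref{S1}, \eqref{S2} and \eqref{S3} on $\T$. The letters $c$ and $C$ denote positive constants, which in this section depend only on $(\T,\ep,\eta)$. A region is \emph{trivial} if it is a single face with three rigid sides.

\subsection{Developing a region}
Fix a nontrivial region $P$. Glue its faces along the free edges, remove the vertices, and pass to the universal cover, with deck group $\Gamma$. We obtain a triangulation $\widetilde\T$ with ideal vertices. Its interior edges are the lifts of the free edges, and its boundary edges are the lifts of the elements of $\partial P$.

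The dual graph of $\widetilde\T$ is a tree, and no nontrivial element of $\Gamma$ preserves a finite subtree. Every finite subtree corresponds to a triangulated polygon. So the vertices are cyclically ordered, and it makes sense to say that two \emph{chords} (pairs of vertices) cross. Functions on $V$ are lifted to these vertices.

By Lemma \ref{faces}(a), we can attach a vector $v_a\in\R^{2,1}$ to each vertex $a$ so that each triangle has Gram matrix $G$, and adjacent triangles lie on opposite sides of the plane spanned by their common edge. This is unique up to $O(2,1)$, so $\Gamma$ acts on the $v_a$ by linear isometries. For every chord $ab$, define $\eta_{ab}=-\ip{v_a}{v_b}$.

Let $e=xy$ be an interior edge with a chosen side, and let $n_e$ be the unit normal of $\operatorname{span}(v_x,v_y)$ pointing to that side. The \emph{coordinates at $e$} of a vector are its coefficients $(\alpha,\beta,s)$ in the basis $(v_x,v_y,n_e)$. Let $xyz$ be the triangle on the chosen side, and let $A=A_{xy}$. Taking inner products, we find
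\begin{equation}\label{apex}
v_z=\frac{\gamma_y}{A}v_x+\frac{\gamma_x}{A}v_y+\sqrt{D/A}\;n_e.
\end{equation}
Suppose that $e'=xz$ is also interior, with $n_{e'}$ pointing out of $xyz$, and let $A'=A_{xz}$. In the same way,
$$n_{e'}=\frac{\sqrt{D/A'}}{A}(\eta_{xy}v_x+\ep_xv_y)+\frac{\gamma_x}{\sqrt{AA'}}\,n_e.$$
Recall that $\gamma_x\ge\sqrt{AA'}$. Hence, if a vector has nonnegative coordinates $(\alpha',\beta',s')$ in the basis $(v_x,v_z,n_{e'})$, its coordinates at $e$ satisfy
\begin{equation}\label{step}
\alpha\ge cs',\qquad\sqrt A\,\beta\ge\sqrt{A'}\,\beta'+c\,\ep_xs',\qquad s\ge s'+c\beta'.
\end{equation}

A vertex $b\ne x,y$ on the chosen side of $e$ is said to lie \emph{beyond} $e$. The path in the dual tree from $e$ to the nearest triangle containing $b$ crosses edges $e=e_1,\dots,e_m$. We call $m$ the \emph{depth} of $b$.

\begin{lemma}\label{growth}
Let $b$ lie beyond $e$ at depth $m$, and let $(\alpha,\beta,s)$ be the coordinates of $v_b$ at $e$.
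\begin{description}
\item[(a)] We have $\alpha,\beta\ge0$ and $s\ge cm$. If $m\ge2$, then $\alpha,\beta\ge c$.
\item[(b)] If at most $m_0$ consecutive edges among $e_1,\dots,e_m$ share a vertex, then $\min(\alpha,\beta)\ge c(m-m_0)$.
\end{description}
Moreover, if $\ep_a=0$, then $\eta_{ab}\ge c$ for all vertices $b\ne a$.
\end{lemma}

\begin{proof}
By \eqref{apex}, \eqref{step} and induction on $m$, we have $\alpha,\beta\ge0$ and $s\ge c$.

Suppose $\ep_a=0$. All edges at $a$ are free, so their weights are at least $c$. If $b$ is not adjacent to $a$, it lies beyond the side $xy$ of some triangle $axy$. Then $\eta_{ab}=\alpha\eta_{ax}+\beta\eta_{ay}+s\sqrt{D/A_{xy}}\ge c$. This is the last claim.

Let $m\ge2$ and let $x$ be the common vertex of $e_1$ and $e_2$. Then $\alpha\ge c$ by \eqref{step}. If $\ep_x=1$, then \eqref{step} also gives $\beta\ge c$. If $\ep_x=0$, then $\beta=\eta_{xb}/\eta_{xy}\ge c$. By the third inequality in \eqref{step}, $s$ therefore gains at least $c$ at every step after the first. This proves (a).

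For (b), assume $m>m_0$, and let $e_1,\dots,e_q$ be the edges containing $x$, so that $q\le m_0$. By \eqref{step} and (a), $\alpha\ge c(m-1)$. The other end of $e_q$ is the common vertex of $e_q$ and $e_{q+1}$. For the same reason, its coefficient at $e_q$ is at least $c(m-q)$. The second inequality in \eqref{step}, applied $q-1$ times, gives $\beta\ge c(m-q)$.
\end{proof}

\begin{lemma}\label{convex}
The vectors $v_a$ are in strictly convex position, in their cyclic order. In particular, any three of them are linearly independent, and for crossing chords $ab$ and $xy$ there is a relation
\begin{equation}\label{relation}
\lambda_av_a+\lambda_bv_b=\lambda_xv_x+\lambda_yv_y
\end{equation}
with positive coefficients.
\end{lemma}

\begin{proof}
Let $xyz$ be a triangle, and let $\ell$ be the linear form with $\ell(v_x)=\ell(v_z)=0$ and $\ell(v_y)=1$. We claim that $\ell(v_b)>0$ for every vertex $b\ne x,z$ on the same side of $xz$ as $y$.

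By symmetry, we may assume that $b$ lies beyond $e=xy$, with $n_e$ pointing out of $xyz$. Formula \eqref{apex} with $-n_e$ in place of $n_e$ gives $\ell(n_e)=\gamma_x/\sqrt{AD}$. So $\ell(v_b)=\beta+s\gamma_x/\sqrt{AD}$. If $b$ has depth at least $2$, then $\beta>0$. If $b$ has depth $1$, then $\beta=\gamma_x^{yb}/A$, and the claim follows from \eqref{S3}.

Now take the polygon of a finite subtree. Each side has a linear form that vanishes at its ends and is positive at all other vertices of the polygon. The sum of these forms defines an affine chart, in which the polygon is strictly convex.
\end{proof}

Let $\Omega$ be the union of the cones spanned by the triangles of $\widetilde\T$. By Lemma \ref{convex}, $\Omega$ is a convex cone, and these cones tile it.

\begin{lemma}\label{timelike}
Let $p\in\R^{2,1}$, and suppose that the numbers $k_a=-\ip{p}{v_a}$ have a positive lower bound $k$. Then $p\in\Omega$ and $p$ is timelike.
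\end{lemma}

\begin{proof}
In a triangle $xyz$, write $p=t_xv_x+t_yv_y+t_zv_z$. Then
\begin{equation}\label{coef}
Dt_z=-A_{xy}k_z+\gamma_xk_y+\gamma_yk_x.
\end{equation}
If $t_z<0$, then $A_{xy}>0$. So $xy$ is interior, and we cross it into the next triangle. At the crossed edge, $p$ has coordinates
\begin{equation}\label{pcoord}
\alpha=\frac{\ep_yk_x+\eta_{xy}k_y}{A_{xy}},\qquad\beta=\frac{\ep_xk_y+\eta_{xy}k_x}{A_{xy}},
\end{equation}
and $s>0$. So $\alpha,\beta\ge ck$, and the walk never turns back. By \eqref{step}, $s$ drops by at least $ck$ at each step. Hence the walk ends in a triangle with all $t_a\ge0$. There $-\ip pp=\sum t_ak_a>0$.
\end{proof}

\subsection{Concave triangulations}
Let $\Sc$ be a triangulation of $P$ obtained from $\T$ by finitely many combinatorial flips of interior edges. An edge can be flipped when its two sides belong to different faces. We identify $\Sc$ with its lift $\widetilde\Sc$, a $\Gamma$-invariant family of noncrossing chords, and give its edges the weights $\eta_{ab}$. By Lemma \ref{convex}, the triangles of $\widetilde\Sc$ also tile $\Omega$, and they have $D>0$.

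Given any $\kappa\in\R^V_{>0}$, let $\phi_\Sc:\Omega\to\R$ be the function that is linear on each triangle of $\widetilde\Sc$ and has $\phi_\Sc(v_a)=\kappa_a$. On a triangle $\tau$, write $\phi_\Sc=-\ip{p_\tau}{\cdot}$. We call $\Sc$ \emph{$\kappa$-concave} if $\phi_\Sc$ is concave. Since $\Omega$ is convex, this can be checked across each interior edge, and it amounts to finitely many linear inequalities in $\kappa$. It implies
\begin{equation}\label{support}
-\ip{p_\tau}{v_b}\ge\kappa_b\quad\text{for all triangles $\tau$ and all vertices $b$}.
\end{equation}
By Lemma \ref{timelike}, all convex combinations of the $p_\tau$ are then timelike.

\begin{lemma}\label{exist}
For every $\kappa\in\R^V_{>0}$, a $\kappa$-concave triangulation exists. All of them define the same function $\phi$. The maximal domains of linearity of $\phi$, called \emph{tiles}, are finite polygons. Any two $\kappa$-concave triangulations are joined by flips inside the tiles.
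\end{lemma}

\begin{proof}
Call a chord $ab$ \emph{short} if $\phi_\T(tv_a+t'v_b)\le t\kappa_a+t'\kappa_b$ for all $t,t'\ge0$. We first show that there are finitely many short chords modulo $\Gamma$.

Suppose that a short chord $ab$ crosses at least $2m-1$ edges of $\widetilde\T$. Choose a crossed edge $e=xy$ from which both $a$ and $b$ have depth at least $m$. Write $v_a=q_a-s_an_e$ and $v_b=q_b+s_bn_e$, with $s_a,s_b>0$ and with $q_a,q_b$ in the cone of $v_x,v_y$. Shortness at the point $s_bv_a+s_av_b=s_bq_a+s_aq_b$ gives $\phi_\T(q_a)\le\kappa_a$ or $\phi_\T(q_b)\le\kappa_b$. Assume the latter, and write $q_b=\alpha v_x+\beta v_y$. Then $\alpha,\beta\le\max\kappa/\min\kappa$. Since
$$1\ge\ip{v_b}{v_b}\ge s_b^2-2\eta_{xy}\alpha\beta$$
and $s_b\ge cm$, the number $m$ is bounded. This proves the finiteness.

It has the following consequence.
\begin{itemize}
\item[$(*)$] Suppose $\phi_\Sc\ge\phi_\T$. Let $Z$ be a subtree of triangles of $\widetilde\Sc$ on whose union $\phi_\Sc$ is convex. Then $Z$ is finite.
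\end{itemize}
Indeed, all chords joining vertices of $Z$ are short. So they cross a bounded number of edges of $\widetilde\Sc$, and $Z$ has bounded diameter.

Now start with $\Sc=\T$, and flip any edge across which $\phi_\Sc$ is strictly convex. Such a flip increases $\phi_\Sc$, so $\phi_\Sc\ge\phi_\T$ throughout. The flip is always possible: if the edge had the same face on both sides, the lifts of that face would contain an infinite strip contradicting $(*)$. All edges that appear are short and no triangulation is repeated. So the process ends with a $\kappa$-concave triangulation.

If $\Sc$ is $\kappa$-concave, then $\phi_\Sc\ge\phi_{\Sc'}$ for every $\Sc'$. Hence $\phi$ is unique, and the tiles are finite by $(*)$. Their stabilizers in $\Gamma$ are therefore trivial. Since any two triangulations of a polygon are joined by flips, the last claim follows.
\end{proof}

\begin{lemma}\label{finite}
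Only finitely many triangulations are $\kappa$-concave for some $\kappa\in\R_{>0}^V$. All of them satisfy \eqref{S1}.
\end{lemma}

\begin{proof}
Let $ab$ be an edge of a $\kappa$-concave $\widetilde\Sc$, and normalize $\max_{V_P}\kappa=1$. It suffices to bound the number of edges of $\widetilde\T$ crossed by $ab$, independently of $\kappa$.

First, $ab$ crosses at most $m_0=3|P|$ consecutive edges with a common vertex $x$. This is clear if the fan of triangles at $x$ is finite, since the fan then injects into the set of corners of $P$. Otherwise its edges are $xz_t$, $t\in\mathbb Z$, and some $g\in\Gamma$ fixes $x$ and sends $z_t$ to $z_{t+d}$, where $0<d\le m_0$. Order the vertices other than $x$ linearly along the fan. If $ab$ crossed $xz_0,\dots,xz_d$, we would have $a<ga<z_d<b<gb$ after naming the ends suitably. So $ab$ would cross its own translate, which is impossible in $\widetilde\Sc$.

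Suppose that $ab$ crosses at least $2m-1$ edges, and choose $e=xy$ as in the previous proof. Let $p=p_\tau$ for a triangle $\tau$ containing $ab$, and let $k_x=-\ip p{v_x}$ and $k_y=-\ip p{v_y}$. These are positive by \eqref{support}. After exchanging $a$ and $b$ if necessary, $n_e$ points towards $b$ and $\ip p{n_e}\le0$. Lemma \ref{growth}(b) gives
$$1\ge\kappa_b=\alpha k_x+\beta k_y-s\ip p{n_e}\ge c(m-m_0)(k_x+k_y).$$
By \eqref{pcoord}, the first two coordinates of $p$ at $e$ are bounded by $C(k_x+k_y)$. So is the third, because $p$ is timelike. Some vertex $o$ with $\kappa_o=1$ lies in a triangle within distance $|P|$ of $e$ in the dual tree, so $v_o$ has bounded coordinates at $e$. By \eqref{support},
$$1\le-\ip p{v_o}\le C(k_x+k_y).$$
Hence $m\le m_0+C$.

Finally, we check \eqref{S1} for an arbitrary chord $ab$. If $\ep_a\ep_b=0$, this is in Lemma \ref{growth}. Otherwise take a concave triangulation for $\kappa\equiv1$, with triangles $\tau\ni a$ and $\tau'\ni b$. By \eqref{support}, $\ip{p_\tau}{v_a-v_b}\ge0\ge\ip{p_{\tau'}}{v_a-v_b}$. So the nonzero vector $v_a-v_b$ is orthogonal to a timelike vector, and $2+2\eta_{ab}>0$.
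\end{proof}

\subsection{The curvature map}
Now let $\kappa=\kappa(u)$ with $u\in U$. For a triangle $\tau=abx$ of $\widetilde\Sc$, we have $Dp_\tau=h_av_a+h_bv_b+h_xv_x$, as in \eqref{coef}. Hence
\begin{equation}\label{Wp}
W=D\big(\delta-\ip{p_\tau}{p_\tau}\big).
\end{equation}
Define $\xi$ by $\ip\xi\cdot=\pm\det(v_a,v_b,\cdot)$, with the sign for which $\ip\xi{v_x}=\sqrt D$. By \eqref{cos}, the contribution of $\tau$ to $w_{ab}$ is
\begin{equation}\label{psi}
\frac{\sigma_a\sigma_b}{L_{ab}^2}\,\psi(p_\tau),\qquad\text{where }\psi(p)=\frac{\ip p\xi}{\sqrt{\delta-\ip pp}}.
\end{equation}

\begin{lemma}\label{sign}
Let $\tau=abx$ and $\tau'=aby$ be adjacent triangles, and suppose that $\ip pp<\delta$ for all $p$ on the segment $[p_\tau,p_{\tau'}]$. Then $w_{ab}$ is positive, zero or negative according as $\phi_\Sc$ is strictly concave, linear or strictly convex across $ab$.
\end{lemma}

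\begin{proof}
We have $p_\tau-p_{\tau'}=\lambda\xi$ for some $\lambda\in\R$. Since $\ip\xi{v_y}<0$, the three cases correspond to $\lambda>0$, $\lambda=0$ and $\lambda<0$. By \eqref{psi}, $w_{ab}$ is a positive multiple of $\psi(p_\tau)-\psi(p_{\tau'})$. As $\ip\xi\xi=A_{ab}$, the derivative of $\psi$ in the direction $\xi$ is
$$\frac{A_{ab}(\delta-\ip pp)+\ip p\xi^2}{(\delta-\ip pp)^{3/2}}.$$
The Gram determinant of $v_a,v_b,p$ equals $-\ip p\xi^2$. Expanding it shows that the numerator is $L_{ab}^2>0$ on the segment.
\end{proof}

From now on, $\Sc$ denotes a triangulation of $M$ obtained by choosing a triangulation as above in every nontrivial region. Let $U_\Sc$ be the set of $u\in U$ for which all these choices are $\kappa(u)$-concave. The sets $U_\Sc$ are closed in $U$ and cover $U$, and only finitely many are nonempty. Each is defined by finitely many analytic inequalities.

\begin{proposition}\label{canon}
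For $u\in U_\Sc$, formula \eqref{length} defines a nondegenerate weighted Delaunay metric $d(u)$ on $\Sc$. Different choices of $\Sc$ are joined by Delaunay flips, so $d(u)$ depends only on $u$. Its curvature $K:U\to\R^V$ is $C^1$. The Jacobian $\Lambda$ is symmetric and locally Lipschitz, and
\begin{equation}\label{Lap}
(\Lambda x)_i=\sum_{e=ij}w_e\,(x_i\cs l_e-x_j),
\end{equation}
where the sum is over the ends of edges at $i$. It is positive definite in the hyperbolic case, and positive semidefinite with kernel $\R\mathbf1$ in the Euclidean case.
\end{proposition}

\begin{proof}
Nondegeneracy follows from Lemma \ref{faces}(b) in trivial regions, and from \eqref{Wp} and Lemma \ref{timelike} in the others. By Lemma \ref{sign}, $w_e=0$ for edges inside a tile, and $w_e>0$ for interior edges of a region that bound a tile.

Let $ab\in\partial P$ with $P$ nontrivial. By Lemma \ref{convex}, $\ip\xi\cdot\ge0$ on $\Omega$, and it vanishes only on $\operatorname{span}(v_a,v_b)$. This plane contains no timelike vector, because $A_{ab}\le0$. So the contribution \eqref{psi} is positive. Contributions of trivial regions are nonnegative for every $u$. Thus $\Sc$ is weighted Delaunay, and rigid edges keep $w_e\ge0$ in a neighborhood of $U_\Sc$.

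Consider a tile with vector $p$. If $\delta=0$, its points $v_a/\kappa_a$ lie in the Euclidean plane $\{x:-\ip px=1\}$. If $\delta=1$, its points $v_a/\sigma_a$ lie on one sheet of the unit hyperboloid of the Lorentzian form $\ip xy-\ip px\ip py$. In both cases the points form a strictly convex polygon, and all their mutual distances are given by \eqref{length} with the weights $\eta_{ab}$. So the flips in Lemma \ref{exist} are Delaunay flips.

The curvature on $\Sc$ is analytic near $U_\Sc$, and its Jacobian is \eqref{Lap} by Lemma \ref{tri}. Diagonals of tiles have $w_e=0$. By \eqref{psi}, the contribution of a tile to one of its sides does not depend on how the tile is triangulated. So both the curvatures and the Jacobians agree on $U_\Sc\cap U_{\Sc'}$, and $K$ is $C^1$. A compact line segment in $U$ splits into finitely many pieces, each lying in one $U_\Sc$. Hence $\Lambda$ is locally Lipschitz.

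Finally,
$$x^T\Lambda x=\sum_{e=ij}w_e\big((x_i-x_j)^2+(\cs l_e-1)(x_i^2+x_j^2)\big),$$
summed over the edges. All sides of a tile have $w_e>0$, and so do at least two sides of a trivial region. So the edges with $w_e>0$ form a connected graph containing every vertex. The last claim follows.
\end{proof}

\begin{lemma}\label{paths}
If $u_0$ defines a weighted Delaunay metric on $\T$, then $u_0\in U_\T$. A path that starts in $U_\Sc$ and consists of weighted Delaunay metrics on $\Sc$ stays in $U_\Sc$. A Delaunay flip at $u\in U_\Sc$ leads to a triangulation $\Sc'$ with $u\in U_{\Sc'}$.
\end{lemma}

\begin{proof}
For a free edge of $\T$ we have $\ip\xi\xi>0$, so $\ip pp$ is convex on $[p_\tau,p_{\tau'}]$. It is less than $\delta$ at both ends by \eqref{Wp}. So Lemma \ref{sign} applies, which gives the first claim.

Along a path, the set of times spent in $U_\Sc$ is closed. It is also open, since the hypothesis of Lemma \ref{sign} holds in a neighborhood of $U_\Sc$. For the last claim, a nonrigid edge with $w_e=0$ lies inside a tile.
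\end{proof}

\begin{remark}\label{border}
Suppose that \eqref{S3} fails, so that $\gamma_i^{jk}=\gamma_i^{jl}=0$. By \eqref{apex}, the vectors $v_i,v_k,v_l$ are linearly dependent. Whenever $w_{ij}=0$, the two triangles have the same vector $p$, so the vertices $i,k,l$ are collinear. The flip would then create a degenerate triangle.

If moreover $\eta\ge0$, then $\eta_{ik}=\eta_{jk}=\eta_{il}=\eta_{jl}=0$. Hence $h_k,h_l<0$, and the edge $ij$ is never weighted Delaunay. So \eqref{S3} is automatic in Theorem \ref{main} when $\eta\ge0$.
\end{remark}

\section{The image of the curvature map}\label{s4}

\begin{lemma}\label{limit}
Take a sequence in $U$ along which $T=\max\kappa\to\infty$ and $\kappa/T\to\kappa^*$. Let $I=\{i:\kappa_i^*>0\}$. Then $\sum_{i\in I}K_i\to2\pi|I|-\nu(I)$.
\end{lemma}

\begin{proof}
By Lemma \ref{finite}, we may assume that the sequence lies in one $U_\Sc$. We must show that the sum of all angles at vertices of $I$ tends to $\nu(I)$. Only regions $P$ with $V_P\cap I\ne\emptyset$ contribute. We claim that every face of $\Sc$ in such a region has a corner in $I$, and that every side disjoint from $I$ belongs to $\partial P$.

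This is clear if $P$ is trivial. Otherwise, $p_\tau/T$ tends to a vector $p^*$. It satisfies $-\ip{p^*}{v_b}\ge\kappa_b^*$ for all $b$, with equality at the vertices of $\tau$. So $p^*\ne0$, and $\tau$ has a vertex $x$ over $I$. Suppose that its opposite side $ab$ is interior and disjoint from $I$. Let $y$ be the vertex across $ab$. Pairing \eqref{relation} with $-p^*$ gives $0\ge\lambda_x\kappa_x^*>0$, a contradiction. The claim is proved.

It remains to treat a single face $ijk$. For $i\in I$, both $\kappa_i$ and $\sigma_i$ are comparable to $T$. Hence $\sn l_{ij}=O(1/T)$ if $i,j\in I$. The area of a hyperbolic triangle is at most the length of any side. So a face with at least two corners in $I$ has angle sum tending to $\pi$, in both geometries.

Suppose $i,j\in I$ and $k\notin I$. If $\ep_k=1$, then $L_{ik}\sim\kappa_i$. If $\ep_k=0$, then $L_{ik}^2\ge2\eta_{ik}\kappa_i\kappa_k$ with $\eta_{ik}>0$. In both cases $L_{ik}/\sigma_k\to\infty$, that is, $T\sn l_{ik}\to\infty$. By the sine law $\sin\theta_k\to0$, and $\theta_k$ is acute because $l_{ij}<l_{ik}$. So $\theta_i+\theta_j\to\pi$.

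Suppose $i\in I$ and $j,k\notin I$. Then $jk$ is rigid, so $\ep_j=\ep_k=1$. By \eqref{cos}, $\cos\theta_i\to-\eta_{jk}$, that is, $\theta_i\to\pi-\Phi_{jk}$. Summing over the faces gives \eqref{nu}.
\end{proof}

\begin{lemma}\label{large}
In the hyperbolic case, let $\sigma_i\to0$ while $\kappa$ stays bounded. Then, uniformly, $K_i\to2\pi$ and $\cosh l_e\to\infty$ for all edges $e$ at $i$.
\end{lemma}

\begin{proof}
By Lemma \ref{finite}, the numbers $H_{ij}=\kappa_i\kappa_j+\eta_{ij}\ge\ep_i\ep_j+\eta_{ij}$ lie between two positive constants. So $\cosh l_{ij}=H_{ij}/(\sigma_i\sigma_j)\to\infty$. Also $L_{ij}^2=H_{ij}^2-\sigma_i^2\sigma_j^2$ and $B_i=H_{ij}H_{ik}-\sigma_i^2H_{jk}$. Hence $\cos\theta_i\to1$ by \eqref{cos}.
\end{proof}

Let $U_0=U$ in the hyperbolic case. In the Euclidean case, let $U_0$ be any hyperplane $\{\sum_iu_i=\text{const}\}$.

\begin{theorem}\label{image}
The map $K:U_0\to\Kc$ is a $C^1$ diffeomorphism.
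\end{theorem}

\begin{proof}
Let $u\in U$ and $\emptyset\ne I\subseteq V$, with $I\ne V$ in the Euclidean case. Along the ray $u-t\mathbf1_I$, $t\ge0$, the sum $\sum_{i\in I}K_i$ has derivative $-\mathbf1_I^T\Lambda\mathbf1_I<0$. By Lemma \ref{limit}, it tends to $2\pi|I|-\nu(I)$. Hence $K(u)\in\Kc$.

By Proposition \ref{canon}, $K$ is a local diffeomorphism from $U_0$ to $\Kc$. It is injective, since integrating $\Lambda$ along a segment gives $(K(u)-K(u'))\cdot(u-u')>0$ for distinct $u,u'\in U_0$.

Consider a sequence leaving every compact subset of $U_0$. A subsequence satisfies the hypothesis of Lemma \ref{limit}, with $I\ne V$ in the Euclidean case, or that of Lemma \ref{large}. In both cases the curvatures have no limit in $\Kc$. So $K$ is proper, and it is onto because $\Kc$ is convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
By Lemma \ref{paths}, every metric discrete conformal to the initial one is some $d(u)$. Conversely, the segment from $u_0$ to $u$ splits into finitely many pieces, each lying in one $U_\Sc$. So $d(u)$ is discrete conformal to $d(u_0)$ by Proposition \ref{canon}. In the Euclidean case, $d(u+t\mathbf1)=e^td(u)$. Now apply Theorem \ref{image}.
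\end{proof}

\section{Combinatorial curvature flows with surgery}\label{s5}

By Proposition \ref{canon}, $Y=-\Lambda^r(K-\Kb)$ is a locally Lipschitz vector field on $U$ for $r=0,1$. In the Euclidean case it is tangent to $U_0$, which we choose to contain the initial value. We first study $\dot u=Y(u)$ and then count the surgeries. The barrier argument below follows an idea of Ge-Hua \cite{GH}. The argument for the limit of the curvature is a standard one for convex gradient flows; compare \cite{P}.

\begin{theorem}\label{ode}
For every $u_0\in U$, the solution of $\dot u=Y(u)$ exists for all $t\ge0$. It converges in $U$ if and only if $\Kb\in\Kc$, and then it converges exponentially fast to the point $\bar u\in U_0$ with $K(\bar u)=\Kb$. If $r=0$, then $K(u(t))$ tends to the point of the closure of $\Kc$ nearest to $\Kb$.
\end{theorem}

\begin{proof}
Since $\Lambda$ is symmetric, there is a convex $C^2$ function $\mathcal H$ on $U$ with $\nabla\mathcal H=K-\Kb$. Put $\mathcal C=\frac12|K-\Kb|^2$. Then
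\begin{equation}\label{energy}
\begin{aligned}
\dot{\mathcal H}&=-(K-\Kb)^T\Lambda^r(K-\Kb)\le0,\\
\dot{\mathcal C}&=-(K-\Kb)^T\Lambda^{r+1}(K-\Kb)\le0.
\end{aligned}
\end{equation}

We claim that a solution that is bounded in $\R^V$ stays in a compact subset of $U$. Only the hyperbolic case with $\ep_i=1$ and $u_i\to0$ needs attention. The curvature is bounded, because the number of corners is fixed. By Lemma \ref{large}, there is $\rho>0$ such that $u_i>-\rho$ implies
$$K_i>\Kb_i,\qquad(K_i-\Kb_i)\cosh l_e\ge K_j-\Kb_j\quad\text{for all edges }e=ij.$$
By \eqref{Lap} and $w_e\ge0$, it then implies $\dot u_i\le0$ for both flows. So $u_i(t)\le\max(u_i(0),-\rho)$, which proves the claim.

For $r=0$, the speed $|\dot u|$ is bounded. For $r=1$, we have $\dot{\mathcal C}=-|\dot u|^2$, so $|u(t)-u_0|^2\le t\,\mathcal C(u_0)$. In both cases $u$ is bounded on bounded time intervals. By the claim, it exists for all time.

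If $u(t)$ converges in $U$, then $Y$ vanishes at the limit. By Proposition \ref{canon} and the Gauss-Bonnet formula, the limit has curvature $\Kb$. So $\Kb\in\Kc$.

Conversely, let $\Kb\in\Kc$, and take $\bar u$ from Theorem \ref{image}. The convex function $\mathcal H|_{U_0}$ has a nondegenerate minimum at $\bar u$, so its sublevel sets are bounded. By \eqref{energy} and the claim, $u(t)$ stays in a compact subset of $U_0$. There $\Lambda\ge\lambda>0$ on the tangent space of $U_0$, which contains $K-\Kb$. So $\dot{\mathcal C}\le-2\lambda^{r+1}\mathcal C$. As $K$ is a diffeomorphism, $u(t)\to\bar u$ exponentially fast.

Finally, let $r=0$. The function $g(t)=|K(u(t))-\Kb|=|\dot u|$ decreases to a limit $g_\infty$. For any $u'\in U$, convexity gives
$$\int_0^tg^2=\mathcal H(u_0)-\mathcal H(u(t))\le\mathcal H(u_0)-\mathcal H(u')+|K(u')-\Kb|\Big(|u_0-u'|+\int_0^tg\Big).$$
Dividing by $t$ and letting $t\to\infty$ gives $g_\infty\le|K(u')-\Kb|$. So $g_\infty=\operatorname{dist}(\Kb,\Kc)$. The last claim follows, since a closed convex set has a unique point nearest to $\Kb$.
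\end{proof}

The next lemma is in the spirit of Sussmann's work on piecewise analytic vector fields \cite{S} and of Wu's theorem \cite{W}. We use the following case of the Poincar\'e-Dulac theorem \cite[Chapter 5]{Ar}. Suppose that an analytic vector field has a zero at which its linear part is diagonalizable with negative eigenvalues. Then it is locally analytically conjugate to a polynomial field whose nonlinear terms are all resonant. This normal form is triangular, so its solutions are \emph{exponential polynomials}: finite sums $\sum Q_\mu(t)e^{-\mu t}$ with $\mu>0$ and polynomials $Q_\mu$.

\begin{lemma}\label{switch}
Let $u(t)$ solve $\dot u=Y(u)$. For each $t_0$, the solution stays in a single $U_\Sc$ on some interval $[t_0,t_0+\rho]$, and likewise on some $[t_0-\rho,t_0]$ if $t_0>0$. If $u(t)$ converges in $U$, it stays in a single $U_\Sc$ for all large $t$.
\end{lemma}

\begin{proof}
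Let $Y_\Sc$ be the analytic field, defined near $U_\Sc$, that agrees with $Y$ on $U_\Sc$.

For the first claim, take $t_0=0$ and $t>0$; the other side is symmetric. Any analytic curve through $u(0)$ stays in one $U_\Sc$ for small $t>0$. Suppose $u-q=O(t^n)$ for a polynomial curve $q$ and some $n\ge1$, and let $q(t)\in U_\Sc$ for small $t>0$. Then
$$\dot u=Y_\Sc(q)+O(t^n)=Y_\Sc(u)+O(t^n).$$
Integrating the first equality gives a polynomial approximation of order $n+1$, so such $q$ exist for all $n$. As there are finitely many triangulations, one $\Sc$ satisfies $\dot u-Y_\Sc(u)=O(t^n)$ for all $n$.

By Gronwall's inequality, the analytic integral curve $z$ of $Y_\Sc$ with $z(0)=u(0)$ satisfies $u-z=O(t^n)$ for all $n$. Let $z(t)\in U_{\Sc'}$ for small $t>0$. The analytic function $Y_\Sc(z)-Y_{\Sc'}(z)=Y_\Sc(z)-Y(z)$ vanishes to infinite order, so it is zero. Hence $z$ is an integral curve of $Y$, and $u=z$.

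For the second claim, work in $U_0$ with origin $\bar u$, so that $u=O(e^{-\beta t})$ for some $\beta>0$. All $Y_\Sc$ with $\bar u\in U_\Sc$ have the same linear part $-\Lambda_0$, where $\Lambda_0=\Lambda(\bar u)^{r+1}$ is symmetric and positive definite on $U_0$. So near the origin, $R(x)=Y(x)+\Lambda_0x$ satisfies
$$|R(x)-R(x')|\le C(|x|+|x'|)|x-x'|.$$
An analytic function of an exponential polynomial is, for large $t$, a convergent series $\sum Q_\mu(t)e^{-\mu t}$ over a discrete set of exponents $\mu\ge0$. So it either vanishes identically or is asymptotic to a nonzero multiple of some $t^ke^{-\mu t}$. In particular, an analytic image of an exponential polynomial that tends to $\bar u$ eventually stays in one $U_\Sc$.

Suppose $u-q=O(e^{-\mu t})$ for an exponential polynomial $q$ and some $\mu\ge\beta$, and let $q(t)\in U_\Sc$ for large $t$. Then $\dot u-Y_\Sc(u)=O(e^{-\mu t})$. Moreover,
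$$\dot u+\Lambda_0u=R(q)+O(e^{-(\mu+\beta)t}),$$
and $R(q)$ is an exponential polynomial up to an error of the same size. Solving this in an eigenbasis of $\Lambda_0$ gives an approximation with $\mu+\beta/2$ in place of $\mu$. Starting from $q=0$, we find one $\Sc$ with $\dot u-Y_\Sc(u)=O(e^{-\mu t})$ for all $\mu$.

Let $z_n$ be the integral curve of $Y_\Sc$ with $z_n(n)=u(n)$. Gronwall's inequality, applied backwards, gives $|z_n-u|\le C_\mu e^{-\mu t}$ on $[t_1,n]$ for all large $\mu$. Here $t_1$ is fixed and large, and $C_\mu$ is independent of $n$. A subsequence converges to an integral curve $z$ of $Y_\Sc$ with $u-z=O(e^{-\mu t})$ for all $\mu$.

By the Poincar\'e-Dulac theorem, $z$ is an analytic image of an exponential polynomial. So $z(t)\in U_{\Sc'}$ for some $\Sc'$ and all large $t$. The function $Y_\Sc(z)-Y_{\Sc'}(z)$ decays faster than every exponential, so it is zero. Thus $z$ is an integral curve of $Y$. Distinct integral curves of a Lipschitz field cannot approach each other faster than exponentially. Hence $u=z$ for large $t$.
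\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{paths}, $u_0\in U_\T$, and every solution with surgery solves $\dot u=Y(u)$. This gives uniqueness.

Conversely, take the solution from Theorem \ref{ode}. By Lemma \ref{switch}, $[0,\infty)$ has a locally finite subdivision such that on each subinterval the solution stays in one $U_\Sc$. The subdivision can be taken finite if the solution converges. By Proposition \ref{canon}, the metrics are nondegenerate and weighted Delaunay, and successive triangulations are joined by Delaunay flips. So this is a solution with surgery. The remaining claims are contained in Theorem \ref{ode}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Take a nondegenerate factor on $\T$ and a nonempty set $I$, with $I\ne V$ in the Euclidean case. Let $ijk$ be a face of a region that meets $I$. We show that its angles at $I$ sum to at most $\pi-\sum\Phi_e$, where $e$ runs over its rigid sides disjoint from $I$. Since $\Phi_e<\pi$, only two cases need an argument.

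First, suppose that the face has no corner in $I$. Then it has a free side. If $ij$ and $ik$ are both rigid, then $0\le\gamma_j+\gamma_k=(\eta_{ij}+\eta_{ik})(1+\eta_{jk})$. Hence $\Phi_{ij}+\Phi_{ik}\le\pi$.

Second, suppose that $i$ is the only corner in $I$, and that $jk$ is rigid with $\Phi_{jk}>0$. We use a result of \cite{X1}, recalled in \cite[Sections 2 and 3]{X2}. Under \eqref{S1} and \eqref{S2}, the angles of a face, extended by constants to degenerate triangles, form the gradient of a concave $C^1$ function, and $\partial\theta_i/\partial u_i<0$ at nondegenerate triangles. By \eqref{cos}, $\theta_i\to\pi-\Phi_{jk}$ as $u_i\to-\infty$. Hence $\theta_i<\pi-\Phi_{jk}$.

The bound is strict for a face with one or two corners in $I$, and for any hyperbolic face with a corner in $I$. Such a face exists, so summing gives \eqref{poly}.

(b) A forest does not separate $M$, so there is only one region. If $J=V\setminus I$ is nonempty, it spans fewer than $|J|$ rigid edges. So $\nu(I)>\pi|F|-2\pi|J|$, and
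$$2\pi|I|-\nu(I)<2\pi\chi(M)\le\sum_{i\in I}\Kb_i.$$
The condition for $I=V$ is clear.

(c) Take a simplicial triangulation with more than $8$ vertices and with a vertex $i$ of degree three. Let $\ep\equiv1$. Put $\eta=0$ on the three edges of the link of $i$, and $\eta=2$ elsewhere. Then \eqref{S1}, \eqref{S2} and \eqref{S3} hold. For constant $u$, all the numbers $h_k$ are positive and $D>0$, so the metric is nondegenerate and weighted Delaunay. The three faces at $i$ form a region, and $\nu(\{i\})=3\pi/2$. So $\Kc$ requires $K_i>\pi/2$, while the constant target is less than $\pi/2$.
\end{proof}

\section{Open problems}\label{s6}

\subsection{Weights with $\ep_i=-1$}
If a vertex has $\ep_i=-1$, its vector $v_i$ is timelike, and the convex position in Lemma \ref{convex} is lost. The problem of describing the attainable curvatures in this case was raised in \cite{BL1}. It would be interesting to find the analogue of \eqref{poly}.

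\subsection{The Calabi flow with an unattainable target}
If $\Kb\notin\Kc$, the Calabi flow with surgery exists for all time and decreases $|K-\Kb|$. We do not know whether its curvature converges to the nearest point of the closure of $\Kc$, as it does along the Ricci flow.

\end{document}
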